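\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ve}{\varepsilon}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\En}{\mathcal E}
\newcommand{\Y}{\mathcal Y}
\newcommand{\M}{\mathcal M}
\newcommand{\F}{\mathcal F}
\newcommand{\Sb}{\mathcal S_{\beta,\gamma}}

\title[Exclusion with a slow barrier: a short proof]{A short proof of the diffusive fluctuations of\\ long-range exclusion with a slow barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this article we give a short proof of a theorem of Cardoso, Gon\c calves and Jim\'enez-Oviedo on the symmetric exclusion process in $\Z$ with jump rates proportional to $|x-y|^{-\gamma-1}$, $\gamma\ge2$, multiplied by $\alpha n^{-\beta}$ across the origin. The theorem says that the equilibrium density fluctuations converge to an Ornstein--Uhlenbeck process with no boundary condition, a Robin condition or a Neumann condition. We condition on the stirring permutations, which turns the field into a sum of independent variables, and we obtain tightness by time reversal. What remains is one deterministic estimate on the flux of a test function, which we prove for all $\beta\geq0$ and $\gamma\geq2$ at once. No replacement lemma is needed.
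\end{abstract}

\maketitle

\section{Introduction}

Interacting particle systems, whose mathematical study goes back to Spitzer \cite{spitzer}, offer a setting in which macroscopic laws can be derived from random microscopic motion. The hydrodynamic limit is the law of large numbers for the density of particles. The fluctuations around it are the subject of the corresponding central limit theorem. It is natural to ask how strong a local defect must be in order to appear in these limits.

We consider this question for the exclusion process on $\Z$ with transition probability
\begin{equation}\label{prob}
p(0)=0,\qquad p(x)=c_\gamma|x|^{-\gamma-1}\quad(x\neq0),
\end{equation}
where $\gamma\ge2$ and $c_\gamma$ makes the total mass equal to one. The defect is a slow barrier: every jump between a negative and a nonnegative site has its rate multiplied by $\alpha n^{-\beta}$. Here $\alpha>0$ and $\beta\ge0$ are fixed and $n\to\infty$.

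For nearest-neighbour jumps the barrier is a single bond, and the equilibrium fluctuations were found by Franco, Gon\c calves and Neumann \cite{FGN,FGNc}. For long jumps, Cardoso, Gon\c calves and Jim\'enez-Oviedo obtained the hydrodynamic limit in \cite{CGJhydro} and the equilibrium fluctuations in \cite{CGJ}. The limit in \cite{CGJ} is a generalized Ornstein--Uhlenbeck process, and there are three regimes:
\begin{itemize}
\item[I)] for $\beta<1$, there is no boundary condition at the origin;
\item[II)] for $\beta=1$ and $\gamma>2$, there is a Robin condition;
\item[III)] for $\beta>1$, and also for $\beta=1$ and $\gamma=2$, there is a Neumann condition.
\end{itemize}
The proof in \cite{CGJ}, the only one we know of, passes to the limit in Dynkin's martingale and in its quadratic variation. This takes a series of replacement lemmas for the particle system, which depend on the regime, and a long analysis of discrete operators. Our goal is to prove the same theorem, for the same parameters and in the same topology, without these steps.

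Our argument has three parts. The first is tightness. By reversibility, an increment of the field is half the difference of a forward and a backward martingale increment, so the integral term of Dynkin's formula cancels. The second is the Gaussian limit. Given the stirring permutations, any linear combination of values of the field, at any times, is a weighted sum of the independent initial occupation variables. Its conditional variance concentrates around a quantity determined by one random walk. In particular we never take the limit of a quadratic variation. This is a real saving in regime II, where finitely many bonds carry a positive fraction of that variation. The third part compares the generator of the random walk with the Laplacian. Instead of expanding the generator, which is singular near the barrier, we write it as the discrete derivative of a flux. The flux is a weighted sum of difference quotients, and the mean value theorem controls it. The three regimes are then read off from its value at the origin.

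The tools are classical. The stirring construction is due to Harris \cite{harris}, and Arratia \cite{arratia} used it to prove a central limit theorem for a tagged particle. The reduction of the hydrodynamics of symmetric exclusion to one random walk is due to Nagy \cite{nagy} and Faggionato, see \cite{fag}, and Lemma \ref{lln} is a version of their estimate. Fluctuations have also been deduced from one-particle convergence by means of corrected test functions, see \cite{JL,FSV}. The forward--backward decomposition is that of Lyons and Zheng \cite{LZ}; see \cite{LLTZ} for a recent use in proving tightness of fluctuation fields. Bounding a dual norm by the energy of a flow is the easy half of Thomson's principle \cite{DS}. Telescoping along nearest-neighbour bonds already appears, for the particle system, in the replacement lemmas of \cite{CGJ}. What we add is the flux estimate, Proposition \ref{key}, and the observation that with these tools it yields the whole theorem.

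The method depends on the stirring construction and on starting in equilibrium. We do not address the questions raised in \cite{CGJ} about the current, the tagged particle and the range $\gamma<2$.

Section \ref{secstat} contains the definitions, the theorem and the statement of the key estimate. Tightness is proved in Section \ref{sectight}, and the limit is identified in Section \ref{secchar}. The key estimate is proved in Section \ref{seckey}. Appendix \ref{secaux} gives proofs of two known facts about the limiting objects.

\section{Statement of results}\label{secstat}

\subsection{The model}

Fix $\alpha>0$, $\beta\ge0$, $\gamma\ge2$, $b\in(0,1)$ and $T>0$, and let $n\ge2$. A bond $\{x,y\}$ with $x<y$ is \emph{slow} if $x<0\le y$, and \emph{fast} otherwise. Put $r^n_{x,y}=r^n_{y,x}=\alpha n^{-\beta}$ on slow bonds and $r^n_{x,y}=r^n_{y,x}=1$ on fast bonds. The time scale and the accelerated rates are
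\[
\Theta(n):=n^2\theta_n,\qquad
\theta_n:=\begin{cases}1,&\gamma>2,\\ 1/\log n,&\gamma=2,\end{cases}
\qquad \xi^n_{x,y}:=\Theta(n)\,p(y-x)\,r^n_{x,y}.
\]
We study the Markov process $\eta^n_t$ on $\{0,1\}^{\Z}$ whose generator maps a local function $f$ to
\begin{equation}\label{gen}
\sum_{x<y}\xi^n_{x,y}\,[f(\eta^{x,y})-f(\eta)],
\end{equation}
where $\eta^{x,y}$ is $\eta$ with the values at $x$ and $y$ exchanged. The process starts from the Bernoulli product measure $\nu_b$ of density $b$, which is reversible. We write $\bar\eta^n_t:=\eta^n_t-b$ and $\chi:=b(1-b)$.

We realize the process by stirring; see \cite{harris} or \cite[Chapter VIII]{liggett}. The bonds carry independent Poisson clocks of rates $\xi^n_{x,y}$, independent of $\eta^n_0$. When a clock rings, the contents of its two sites are exchanged. This is well defined because $\sup_x\sum_y\xi^n_{x,y}<\infty$. Let $X_t(x)=X^n_t(x)$ be the position at time $t$ of the content initially at $x$. Then $X_t$ is a random bijection of $\Z$, the bijection $X_t\circ X_s^{-1}$ has the law of $X_{t-s}$ for $s\le t$, and
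\begin{equation}\label{stir}
\eta^n_t=\eta^n_0\circ X_t^{-1}.
\end{equation}

\subsection{Notation}

Let $m:=\sum_{k\ge1}kp(k)$ and, for $\gamma>2$, let $\sigma^2:=\sum_{k\in\Z}k^2p(k)$. As $n\to\infty$,
\begin{equation}\label{kappa}
\kappa_n:=\theta_n\sum_{k=1}^nk^2p(k)\ \longrightarrow\ \kappa:=\begin{cases}\sigma^2/2,&\gamma>2,\\ c_2,&\gamma=2.\end{cases}
\end{equation}
We set $\hat\alpha:=\alpha m/\kappa$.

Let $\mathcal S(\R)$ be the Schwartz space. Let $\mathcal S(\R^*)$ consist of the functions $G$ that agree with some $G_-\in\mathcal S(\R)$ on $(-\infty,0)$ and with some $G_+\in\mathcal S(\R)$ on $[0,\infty)$. Derivatives are taken on each side separately, and from the right at $0$. The topology is given by the seminorms $\sup_u|u^kG^{(j)}(u)|$. We write $\Delta G:=G''$ and $[G]:=G_+(0)-G_-(0)$.

\begin{definition}
The space of test functions $\Sb$ is $\mathcal S(\R)$ in regime I. In the other regimes it consists of the $G\in\mathcal S(\R^*)$ such that, for all $j\ge0$,
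\[
G_-^{(2j+1)}(0)=G_+^{(2j+1)}(0)=
\begin{cases}\hat\alpha\,[G^{(2j)}]&\text{in regime II},\\ 0&\text{in regime III}.\end{cases}
\]
Its topological dual is denoted by $\Sb'$.
\end{definition}

In every regime $\Delta$ preserves $\Sb$, and $G'$ is continuous on $\R$ for $G\in\Sb$. With $\langle\cdot,\cdot\rangle$ the inner product of $L^2(\R)$, we put
\[
\En(G):=-\kappa\langle G,\Delta G\rangle=\kappa\int_\R G'(u)^2\,du+\kappa\,G'(0)[G].
\]
The last term is $\kappa G'(0)^2/\hat\alpha$ in regime II and vanishes otherwise.

The space $\Sb$ is a separable nuclear Fr\'echet space. It carries a heat semigroup $P_t$: for $G\in\Sb$, the map $t\mapsto P_tG$ is $C^1$ from $[0,\infty)$ to $\Sb$, and
\begin{equation}\label{heat}
P_0G=G,\qquad \partial_tP_tG=\kappa\Delta P_tG=\kappa P_t\Delta G.
\end{equation}
These facts follow by reflection; see Lemma \ref{reflect}.

Their discrete counterparts are defined for $f,g:\Z\to\R$ by
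\begin{gather*}
\langle f,g\rangle_n:=\frac1n\sum_xf(x)g(x),\qquad \|f\|_n^2:=\langle f,f\rangle_n,\qquad
A_nf(x):=\sum_y\xi^n_{x,y}[f(y)-f(x)],\\
\En_n(f):=-\langle f,A_nf\rangle_n=\frac1n\sum_{x<y}\xi^n_{x,y}[f(y)-f(x)]^2,\qquad P^n_t:=e^{tA_n}.
\end{gather*}
For each $n$, the operator $A_n$ is bounded on $\ell^1(\Z)$, and bounded and symmetric on $\ell^2(\Z)$. Differentiating $\|P^n_tf\|_n^2$ gives
\begin{equation}\label{energy}
\|P^n_tf\|_n^2+2\int_0^t\En_n(P^n_sf)\,ds=\|f\|_n^2 .
\end{equation}
When a function $G$ on $\R$ is used as a function on $\Z$, it stands for $x\mapsto G(x/n)$. For example, $G\circ X_t$ is the function $x\mapsto G(X_t(x)/n)$. For $F,G\in\Sb$, the Riemann sums $\langle F,G\rangle_n$ converge to $\langle F,G\rangle$.

\subsection{Main result}

The limit is defined by a martingale problem.

\begin{definition}\label{defou}
A random element $\Y$ of $C([0,T],\Sb')$ is a \emph{generalized Ornstein--Uhlenbeck process} if $\Y_0$ is a centred Gaussian field with covariance $\chi\langle F,G\rangle$ and, for every $G\in\Sb$,
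\[
\M_t(G):=\Y_t(G)-\Y_0(G)-\kappa\int_0^t\Y_s(\Delta G)\,ds
\qquad\text{and}\qquad \M_t(G)^2-2\chi t\,\En(G)
\]
are martingales for the filtration $(\F_t)$ generated by $\Y$.
\end{definition}

The next proposition is standard \cite{HS,FGN,FGNc}. A proof is included in Appendix \ref{secaux}.

\begin{prop}\label{ou}
Definition \ref{defou} determines the law of $\Y$. It is satisfied by any centred Gaussian random element of $C([0,T],\Sb')$ with covariance
\begin{equation}\label{cov}
\E[\Y_s(F)\Y_t(G)]=\chi\langle F,P_{t-s}G\rangle,\qquad s\le t,\quad F,G\in\Sb.
\end{equation}
\end{prop}

The \emph{density fluctuation field} is the random element of the Skorohod space $D([0,T],\Sb')$ given by
\[
\Y^n_t(G):=\frac1{\sqrt n}\sum_xG(\tfrac xn)\,\bar\eta^n_t(x).
\]
We can now state the main theorem of \cite{CGJ}.

\begin{thm}\label{clt}
Let $\beta\ge0$ and $\gamma\ge2$, and let the process with generator \eqref{gen} start from $\nu_b$. Then $\Y^n$ converges in distribution, in the Skorohod topology of $D([0,T],\Sb')$, to the generalized Ornstein--Uhlenbeck process $\Y\in C([0,T],\Sb')$. This process is centred Gaussian with covariance \eqref{cov}.
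\end{thm}

\begin{rem}
Two constants need care when comparing with the arXiv version of \cite{CGJ}. First, the display there that defines $\kappa_\gamma$ reads $\sigma^2$ for $\gamma>2$, while the definition of $\hat\alpha$ and the proofs use $\sigma^2/2$, as we do. Second, the quantity denoted there by $\|\nabla_{\beta,\gamma}G\|^2_{2,\beta,\gamma}$ equals $2\En(G)$, so its coefficient in the martingale problem should be $\chi t$ rather than $2\chi t$. This is forced by It\^o's formula, since $\E[\Y_t(G)^2]$ must be constant in $t$. Note also that our $P_t$ includes the diffusion coefficient $\kappa$.
\end{rem}

All that we need about the long jumps and the barrier is contained in the following deterministic estimate, which is proved in Section \ref{seckey}. It involves the continuous seminorm
\[
N(G):=\max_{0\le j\le3}\ \sup_{u\in\R}\,(1+u^2)|G^{(j)}(u)|.
\]

\begin{prop}\label{key}
There is a sequence $\ve_n\to0$ such that, for all $G\in\Sb$ and $f\in\ell^2(\Z)$,
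\[
\big|\langle f,A_nG-\kappa\Delta G\rangle_n\big|\le\ve_nN(G)\big(\|f\|_n+\En_n(f)^{1/2}\big).
\]
\end{prop}

\section{Tightness of the sequence of fluctuation fields}\label{sectight}

We use Mitoma's theorem in the following form.

\begin{prop}[{\cite[Theorems 4.1 and 5.3]{mitoma}}]\label{mit}
Let $S$ be a nuclear Fr\'echet space, and let $Z^n$ be random elements of $D([0,T],S')$. If $(Z^n(G))_n$ is tight in $D([0,T],\R)$ for every $G\in S$, then $(Z^n)_n$ is tight. If, in addition, all vectors $(Z^n_{t_1}(G_1),\dots,Z^n_{t_\ell}(G_\ell))$ converge in distribution, then $Z^n$ converges in distribution in $D([0,T],S')$.
\end{prop}

For a real path $Z$, let $\omega_\delta(Z):=\sup_{|t-s|\le\delta}|Z_t-Z_s|$. A sequence of real c\`adl\`ag processes $Z^n$ is \emph{$C$-tight} if it is tight and all its limit points are continuous. This holds if and only if $(Z_0^n)_n$ is tight and
\[
\lim_{\delta\to0}\limsup_{n\to\infty}\mathbb P\big(\omega_\delta(Z^n)>\ve\big)=0\qquad\text{for all }\ve>0.
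\]
It also holds if the sequence is tight and the largest jump of $Z^n$ tends to zero in probability. See \cite[Proposition VI.3.26]{JS}.

\subsection{Tightness of the martingale}

We state Dynkin's formula for arbitrary stirred contents, since it will be used again in Section \ref{secchar}.

\begin{lem}\label{dynkin}
Let $\zeta_0:\Z\to[-K,K]$ be independent of the clocks, and put $\zeta_t:=\zeta_0\circ X_t^{-1}$. Let $t\mapsto g_t$ be a deterministic $C^1$ curve in $\ell^1(\Z)$. Then
\[
M_t:=\langle\zeta_t,g_t\rangle_n-\langle\zeta_0,g_0\rangle_n-\int_0^t\langle\zeta_s,(\partial_s+A_n)g_s\rangle_n\,ds
\]
is a square-integrable martingale. Its predictable quadratic variation and its jumps satisfy
\[
d\langle M\rangle_t\le\frac{4K^2}{n}\,\En_n(g_t)\,dt,\qquad |M_t-M_{t-}|\le\frac{4K}{n}\|g_t\|_\infty .
\]
\end{lem}

\begin{proof}
A ring of the bond $\{x,y\}$ at time $s$ changes $\langle\zeta_s,g_s\rangle_n$ by
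\[
-\tfrac1n\,[\zeta_{s-}(y)-\zeta_{s-}(x)]\,[g_s(y)-g_s(x)].
\]
The sum of these increments with weights $\xi^n_{x,y}$ converges absolutely and equals $\langle\zeta_{s-},A_ng_s\rangle_n$. Hence $M$ is the sum over bonds of the integrals of the increments against the compensated clocks. The clocks are independent, so no two ring together, and $d\langle M\rangle_s/ds$ is the sum of the squared increments with the same weights. Both bounds follow.
\end{proof}

Fix $G\in\Sb$. Taking $f=G$ in Proposition \ref{key} gives $\En_n(G)\le C(1+\En_n(G)^{1/2})$, with $C$ independent of $n$. Since each $\En_n(G)$ is finite, we get $C_G:=\sup_n\En_n(G)<\infty$. Lemma \ref{dynkin}, with $\zeta_0=\sqrt n\,\bar\eta^n_0$, $K=\sqrt n$ and $g_t=G$, shows that
\[
M^n_t:=\Y^n_t(G)-\Y^n_0(G)-\sqrt n\int_0^t\langle\bar\eta^n_s,A_nG\rangle_n\,ds
\]
is a martingale with $d\langle M^n\rangle_t\le4C_G\,dt$. Thus $\E[\sup_{t\le T}(M^n_t)^2]\le16C_GT$ by Doob's inequality, and
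\[
\E[(M^n_{\tau'}-M^n_\tau)^2]\le4C_G\,\delta
\]
for all bounded stopping times $\tau\le\tau'\le\tau+\delta$. By Aldous' criterion \cite[Theorem VI.4.5]{JS}, $(M^n)_n$ is tight. The jumps of $M^n$ are at most $4\|G\|_\infty/\sqrt n$, so $(M^n)_n$ is $C$-tight.

\subsection{Tightness of the field}

\begin{prop}\label{tight}
For every $G\in\Sb$, the sequence $(\Y^n(G))_n$ is $C$-tight.
\end{prop}

\begin{proof}
The martingale $M^n$ is a functional of the path $\eta^n$. Let $\widehat M^n$ be the same functional of the c\`adl\`ag version of $(\eta^n_{T-t})_{t\in[0,T]}$. By reversibility, $\widehat M^n$ has the law of $M^n$. Fix $s<t$. Almost surely neither is a jump time, and then
\[
2\big[\Y^n_t(G)-\Y^n_s(G)\big]=\big[M^n_t-M^n_s\big]-\big[\widehat M^n_{T-s}-\widehat M^n_{T-t}\big],
\]
because the two time integrals cancel. Applying this to a countable dense set of times containing $T$, and using right continuity, we obtain
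\[
2\,\omega_\delta(\Y^n(G))\le\omega_{2\delta}(M^n)+\omega_{2\delta}(\widehat M^n)\qquad\text{almost surely}.
\]
Since $(M^n)_n$ is $C$-tight and $\E[\Y^n_0(G)^2]=\chi\|G\|_n^2$ is bounded, the result follows.
\end{proof}

\section{Characterization of limit points}\label{secchar}

We first prove a law of large numbers for the stirring permutation.

\begin{lem}\label{lln}
For $F,G\in\Sb$ and $t\ge0$, we have $\langle F,G\circ X_t\rangle_n\to\langle F,P_tG\rangle$ in $L^2$.
\end{lem}

\begin{proof}
Apply Lemma \ref{dynkin} on $[0,t]$ with $\zeta_0=F$ and $g_s=P^n_{t-s}G$. The time integral vanishes, and $\langle\zeta_t,G\rangle_n=\langle F,G\circ X_t\rangle_n$. Hence, by \eqref{energy},
\[
\E\Big[\big(\langle F,G\circ X_t\rangle_n-\langle F,P^n_tG\rangle_n\big)^2\Big]
\le\frac{4\|F\|_\infty^2}{n}\int_0^t\En_n(P^n_sG)\,ds
\le\frac{2\|F\|_\infty^2\|G\|_n^2}{n}\longrightarrow0 .
\]
Next, differentiate $s\mapsto\langle P^n_sF,P_{t-s}G\rangle_n$. By \eqref{heat} and the symmetry of $A_n$,
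\[
\langle F,P^n_tG\rangle_n-\langle F,P_tG\rangle_n=\int_0^t\big\langle P^n_sF,(A_n-\kappa\Delta)P_{t-s}G\big\rangle_n\,ds .
\]
By Proposition \ref{key}, \eqref{energy} and the Cauchy--Schwarz inequality, the absolute value of the right-hand side is at most
\[
\ve_n\,(t+\sqrt t\,)\,\|F\|_n\,\sup_{s\le t}N(P_sG),
\]
which tends to zero. Finally, $\langle F,P_tG\rangle_n\to\langle F,P_tG\rangle$.
\end{proof}

\begin{prop}\label{fdd}
Let $0\le t_1\le\dots\le t_\ell\le T$ and $G_1,\dots,G_\ell\in\Sb$. Then $(\Y^n_{t_j}(G_j))_{j\le\ell}$ converges in distribution to a centred Gaussian vector with covariance given by \eqref{cov}.
\end{prop}

\begin{proof}
Scalars can be absorbed into the $G_j$, so it suffices to find the limit of $\E[e^{iZ_n}]$, where $Z_n:=\sum_j\Y^n_{t_j}(G_j)$. By \eqref{stir},
\[
Z_n=\frac1{\sqrt n}\sum_xa_n(x)\,\bar\eta^n_0(x),\qquad a_n:=\sum_{j=1}^\ell G_j\circ X_{t_j}.
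\]
The weights $a_n$ depend only on the clocks. Since each $X_t$ is a bijection, they satisfy the deterministic bounds $\|a_n\|_\infty\le\sum_j\|G_j\|_\infty$ and $\|a_n\|_n\le\sum_j\|G_j\|_n$. The variables $\bar\eta^n_0(x)$ are i.i.d.\ and independent of the clocks, and their characteristic function is $\exp\{-\chi v^2/2+O(|v|^3)\}$ as $v\to0$. Therefore
\begin{equation}\label{char}
\E\big[e^{iZ_n}\,\big|\,\text{clocks}\big]=\exp\Big\{-\frac\chi2\|a_n\|_n^2+O(n^{-1/2})\Big\},
\end{equation}
with a deterministic bound on the error term.

For $j\le k$, a change of the summation variable gives
\[
\langle G_j\circ X_{t_j},G_k\circ X_{t_k}\rangle_n=\langle G_j,G_k\circ X_{t_k}\circ X_{t_j}^{-1}\rangle_n,
\]
and this has the law of $\langle G_j,G_k\circ X_{t_k-t_j}\rangle_n$. By Lemma \ref{lln}, $\|a_n\|_n^2$ converges in probability to
\[
Q:=\sum_j\langle G_j,G_j\rangle+2\sum_{j<k}\langle G_j,P_{t_k-t_j}G_k\rangle .
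\]
Bounded convergence in \eqref{char} now gives $\E[e^{iZ_n}]\to e^{-\chi Q/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{clt}]
By Propositions \ref{mit}, \ref{tight} and \ref{fdd}, $\Y^n$ converges in distribution to some $\Y$ in $D([0,T],\Sb')$. By Proposition \ref{tight}, almost surely $\Y(G)$ is continuous for all $G$ in a countable dense subset of $\Sb$. Thus $\Y_t=\Y_{t-}$ for all $t$, so $\Y\in C([0,T],\Sb')$. The finite-dimensional distributions of $\Y$ are then the limits found in Proposition \ref{fdd}, and Proposition \ref{ou} identifies $\Y$ as the generalized Ornstein--Uhlenbeck process.
\end{proof}

\section{The key estimate}\label{seckey}

It remains to prove Proposition \ref{key}. We may assume that $N(G)=1$. In this section $C$ and the constants in $O(\cdot)$ depend only on $\alpha$, $\beta$ and $p$. Let $w(u):=(1+u^2)^{-1}$. Then $\|w\|_n\le C$ and
\begin{equation}\label{weight}
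|G^{(j)}(v)|\le3w(u)\qquad\text{for }|u-v|\le1\text{ and }0\le j\le3 .
\end{equation}
For every bond $\{x,y\}$ we have
\begin{equation}\label{lip}
r^n_{x,y}\,\big|G(\tfrac yn)-G(\tfrac xn)\big|\le C\,\frac{|y-x|}n .
\end{equation}
Indeed, this is the mean value theorem if the bond is fast or if $\beta<1$. In the remaining case $r^n_{x,y}\le\alpha/n$, and $|G|\le1$.

Define the \emph{flux} of $G$ between the sites $z-1$ and $z$, and its error, by
\[
J(z):=\frac1n\sum_{x<z\le y}\xi^n_{x,y}\big[G(\tfrac yn)-G(\tfrac xn)\big],\qquad
R(z):=J(z)-\kappa_nG'(\tfrac zn).
\]
The sum runs over $x$ and $y$. It contains exactly $k$ bonds of length $k$, so it converges absolutely because $m<\infty$. In the difference $J(z+1)-J(z)$ only the bonds with an endpoint at $z$ remain, whence
\begin{equation}\label{div}
A_nG(z)=n\,[J(z+1)-J(z)].
\end{equation}
The strength of the barrier is measured by $\lambda_n:=n^{1-\beta}\theta_n$. It tends to infinity in regime I, equals $1$ in regime II, and tends to zero in regime III.

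\begin{lem}\label{flux}
Uniformly over $G\in\Sb$ with $N(G)=1$,
\[
\frac{\|R\|_n^2}{\theta_n}\longrightarrow0\qquad\text{and}\qquad\frac{R(0)^2}{\lambda_n}\longrightarrow0 .
\]
\end{lem}

\begin{proof}
\textbf{The first limit.} Grouping the bonds by length, we write
\[
J=\theta_n\sum_{k\ge1}k^2p(k)D_k,\qquad
D_k(z):=\frac1k\sum_{x=z-k}^{z-1}r^n_{x,x+k}\,\frac{G(\frac{x+k}n)-G(\frac xn)}{k/n}.
\]
For $k>n$ we use the bound $\|D_k\|_n\le Cn/k$, which follows from the triangle inequality and $\|G\|_n\le C$.

Now let $k\le n$. If $|z|\ge k$, all the bonds in $D_k(z)$ are fast, so the mean value theorem and \eqref{weight} give
\[
|D_k(z)-G'(\tfrac zn)|\le3\,\tfrac kn\,w(\tfrac zn).
\]
At the $2k-1$ other sites, $|D_k(z)-G'(\frac zn)|\le C$ by \eqref{lip}. Hence $\|D_k-G'\|_n\le C\sqrt{k/n}$.

Summing over $k$ and recalling the definition \eqref{kappa} of $\kappa_n$, we get
\[
\|R\|_n\le C\theta_ns_n,\qquad s_n:=\sum_{k\ge1}k^2p(k)\min\Big\{\sqrt{\tfrac kn},\,\tfrac nk\Big\}.
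\]
If $\gamma>2$, then $\theta_n=1$, and $s_n\to0$ by dominated convergence. If $\gamma=2$, then $\theta_n\to0$, and
\[
s_n=c_2\sum_{k\le n}(kn)^{-1/2}+c_2\,n\sum_{k>n}k^{-2}\le3c_2 .
\]
In both cases $\|R\|_n^2/\theta_n\le C\theta_ns_n^2\to0$.

\smallskip
\textbf{The second limit.} The bonds in $J(0)$ are exactly the slow ones, so
\[
J(0)=\alpha\lambda_n\sum_{x<0\le y}p(y-x)\big[G(\tfrac yn)-G(\tfrac xn)\big].
\]
Here $G(\frac yn)-G(\frac xn)$ differs from $[G]$ by at most $\min\{(y-x)/n,\,4\}$. It follows that
\[
\big|J(0)-\alpha m\lambda_n[G]\big|\le\alpha\lambda_n\sum_{k\ge1}kp(k)\min\{\tfrac kn,4\}\le\alpha n^{-\beta}(\kappa_n+4\theta_ns_n)\le Cn^{-\beta}.
\]
Thus
\[
R(0)=\alpha m\lambda_n[G]-\kappa_nG'(0)+O(n^{-\beta}),
\]
and we can check the three regimes.
\begin{itemize}
\item[I)] Here $[G]=0$, so $R(0)=O(1)$, while $\lambda_n\to\infty$.
\item[II)] Here $\lambda_n=1$ and $\alpha m[G]=\kappa G'(0)$, so $R(0)=O(|\kappa_n-\kappa|+n^{-1})$.
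\item[III)] Here $G'(0)=0$ and $n^{-\beta}\le\lambda_n$, so $R(0)=O(\lambda_n)$, while $\lambda_n\to0$.
\end{itemize}
In each case $R(0)^2/\lambda_n\to0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
By \eqref{div},
\[
A_nG(z)-\kappa G''(\tfrac zn)=n[R(z+1)-R(z)]+h(z),
\]
where
\[
h(z):=\kappa_n\,n\big[G'(\tfrac{z+1}n)-G'(\tfrac zn)\big]-\kappa G''(\tfrac zn).
\]
The function $G'$ is continuous on $\R$ and smooth on each interval $[\frac zn,\frac{z+1}n)$. So Taylor's formula and \eqref{weight} give $|h(z)|\le C(|\kappa_n-\kappa|+n^{-1})\,w(\frac zn)$, and therefore
\[
|\langle f,h\rangle_n|\le C\big(|\kappa_n-\kappa|+n^{-1}\big)\|f\|_n .
\]
For the other term we sum by parts, which is allowed since $f,R\in\ell^2(\Z)$. We then apply the Cauchy--Schwarz inequality, keeping only the nearest-neighbour bonds of $\En_n(f)$:
\[
\Big|\sum_zf(z)[R(z+1)-R(z)]\Big|^2=\Big|\sum_zR(z)[f(z)-f(z-1)]\Big|^2
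\le\En_n(f)\sum_z\frac{nR(z)^2}{\xi^n_{z-1,z}} .
\]
Now $\xi^n_{z-1,z}=p(1)n^2\theta_n$ for $z\ne0$, and $\xi^n_{-1,0}=\alpha p(1)n\lambda_n$. Hence the last sum is at most
\[
\frac1{p(1)}\Big(\frac{\|R\|_n^2}{\theta_n}+\frac{R(0)^2}{\alpha\lambda_n}\Big),
\]
which tends to zero, uniformly in $G$, by Lemma \ref{flux}.
\end{proof}

\begin{rem}
For $\gamma>2$ we used only that $p$ is symmetric, has finite variance and satisfies $p(1)>0$. Theorem \ref{clt} therefore holds for every such $p$, with the time scale and the regimes of the case $\gamma>2$. This includes the nearest-neighbour model of \cite{FGN}.
\end{rem}

\appendix

\section{Auxiliary results}\label{secaux}

This appendix concerns only the limiting objects. The first lemma uses the decomposition by which the Robin semigroup is computed in \cite{FGN}; see also \cite{FGNc}.

\begin{lem}\label{reflect}
The space $\Sb$ is a separable nuclear Fr\'echet space. It carries a semigroup $P_t$ whose orbits are $C^1$ and satisfy \eqref{heat}.
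\end{lem}

\begin{proof}
This is classical for $\mathcal S(\R)$, where $P_t$ multiplies the Fourier transform at frequency $v$ by $e^{-\kappa tv^2}$. It then holds for the closed invariant subspaces $\mathcal S_{\rm even}$ and $\mathcal S_{\rm odd}$ of even and odd functions, and for their products. So it suffices to give a topological isomorphism from $\Sb$ onto such a product that commutes with $\Delta$.

In regime III, take $G\mapsto(G_+(|\cdot|),G_-(-|\cdot|))\in\mathcal S_{\rm even}\times\mathcal S_{\rm even}$.

In regime II, define for $u\ge0$
\[
U(u):=\frac{G_+(u)+G_-(-u)}2,\qquad V(u):=\frac{G_+(u)-G_-(-u)}2,\qquad W:=2\hat\alpha V-V'.
\]
The Robin conditions are equivalent to $U^{(2j+1)}(0)=W^{(2j)}(0)=0$ for all $j\geq0$. This says that $U$ extends to an element of $\mathcal S_{\rm even}$ and $W$ to an element of $\mathcal S_{\rm odd}$. The map $G\mapsto(U,W)$ is continuous and commutes with $\Delta$. It has a continuous inverse, given by
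\[
V(u)=\int_0^\infty e^{-2\hat\alpha v}\,W(u+v)\,dv,\qquad G_\pm(\pm u)=U(u)\pm V(u).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{ou}]
For uniqueness we follow Holley and Stroock \cite{HS}. Let $\Y$ satisfy Definition \ref{defou}. By L\'evy's theorem, each $\M(G)$ is an $(\F_t)$-Brownian motion with variance $2\chi\En(G)$ per unit time. Fix $s<t$, put $G_v:=P_{t-v}G$, and take a partition $(s_j)$ of $[s,t]$. By \eqref{heat},
\begin{align*}
\Y_t(G)-\Y_s(G_s)={}&\sum_j\big[\M_{s_{j+1}}(G_{s_j})-\M_{s_j}(G_{s_j})\big]\\
&+\kappa\sum_j\int_{s_j}^{s_{j+1}}\big[\Y_v(\Delta G_{s_j})-\Y_{s_{j+1}}(\Delta G_v)\big]\,dv .
\end{align*}
The map $(v,v')\mapsto\Y_v(\Delta G_{v'})$ is jointly continuous, by the Banach--Steinhaus theorem, so the second sum tends to zero with the mesh. The first sum is centred Gaussian and independent of $\F_s$, with variance $2\chi\sum_j(s_{j+1}-s_j)\En(G_{s_j})$. Hence
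\[
\E\big[e^{i\Y_t(G)}\,\big|\,\F_s\big]=\exp\Big\{i\Y_s(P_{t-s}G)-\chi\int_0^{t-s}\En(P_vG)\,dv\Big\}.
\]
By iteration, this formula and the law of $\Y_0$ determine all finite-dimensional distributions.

Now let $\Y$ be continuous and centred Gaussian with covariance \eqref{cov}. Then $\Y_0$ has the required law. For $r\le s\le t$, \eqref{heat} gives
\[
\E\big[\Y_r(F)\big(\M_t(G)-\M_s(G)\big)\big]=\chi\Big\langle F,\;P_{t-r}G-P_{s-r}G-\kappa\int_s^tP_{v-r}\Delta G\,dv\Big\rangle=0 .
\]
All these variables are jointly Gaussian, so $\M_t(G)-\M_s(G)$ is independent of $\F_s$. Since $\Y$ is stationary, this increment has variance $c(t-s)$ for some constant $c$. Thus $\M_t(G)$ and $\M_t(G)^2-ct$ are martingales. As $t\to0$, the time integral in $\M_t(G)$ is $O(t)$ in $L^2$, while
\[
\E\big[(\Y_t(G)-\Y_0(G))^2\big]=2\chi\langle G,G-P_tG\rangle=2\chi t\,\En(G)+o(t).
\]
Therefore $c=2\chi\En(G)$.
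\end{proof}

\end{document}
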